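\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{\bf Sachs' free data as free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct global Darboux coordinates for general relativity in real connection variables on a compact null hypersurface without caustics. The reduced phase space is shown to be symplectomorphic to the product of a linear Ashtekar-Streubel phase space and the cotangent bundles of the corner data. The construction needs neither the Bondi gauge, nor weak fields, nor a sign for the expansion. Its main ingredient is an off-shell canonical transformation, covariant under reparametrisations of the null generators, which decouples the shear from the area. In the time variable that it selects, the Raychaudhuri constraint is solved by a double integral, and the solution is positive for arbitrary radiative data. The absence of caustics therefore places no restriction on the new variables. A second transformation removes the curvature of the space of conformal metrics. As a result we obtain a complete set of gauge-invariant radiative observables, whose Dirac brackets are real and coincide with those of two free fields on each generator.
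\end{abstract}

\tableofcontents

\section{Introduction}

On a null hypersurface the constraints of general relativity are ordinary differential equations, and Sachs showed that they leave the conformal 2d metric free \cite{Sachs}. At null infinity the radiative data have the linear symplectic structure of Ashtekar and Streubel \cite{AS}, which is what makes their Fock quantisation possible. At finite distance three things spoil linearity. The conformal metric takes values in a curved space, its kinetic term is weighted by the area, and the area depends non-locally on the shear through the Raychaudhuri equation. The purpose of this paper is to show that a change of variables removes all three, on the whole phase space.

Our starting point is the work of De Paoli and Speziale \cite{DS}. Building on the canonical analysis of \cite{AlexS}, they identified Sachs' data with the null-rotation components of the real Lorentz connection, and showed that their symplectic potential agrees with the metric one of \cite{Torre}. This was done in the partial Bondi gauge and up to corner terms, and the Dirac brackets were characterised only through the potential. Finding the brackets without that gauge, and including the boundary terms, were left as open problems.

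Much more is known by now. The potential without gauge fixing is given in \cite{HF}, a connection formulation with the Immirzi parameter in \cite{Wieland}, and the kinematical brackets in \cite{CFL23,CFL26}. Reisenberger computed the brackets of the free data in areal gauge \cite{Rei08,Rei18}. They are non-local and field-dependent, they do not preserve the reality of the metric, and their real part violates the Jacobi identity. For generators issuing from a vertex, Fuchs and Reisenberger transformed them into a real quadratic algebra \cite{FR}.

Two recent results are the closest to ours. Hrytseniak, Mrini, Riello and Schiavina \cite{HMRS} carried out the symplectic reduction on a hypersurface with two corners. Assuming that the two-point problem for the Raychaudhuri equation has a unique positive solution, they obtained a weakly symplectic space, with a corner sector of cotangent type and a bulk sector that remains non-linear and non-local. For two intersecting null hypersurfaces, radiative canonical pairs appear in the work of Chandrasekaran \cite{Chandra} and Ageev \cite{Ageev}. In the form given in \cite[App.~B.3]{Ageev}, they are the Cauchy data of an auxiliary two-dimensional continuation of the conformal metric. That construction uses the area as a parameter, so the expansion must not vanish. We borrow its idea in Section~\ref{SecFlat}.

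We add three results to this picture. The first is a canonical transformation that replaces the area by its value at one corner, both in the kinetic term of the shear and in the shear term of the Raychaudhuri constraint. It holds off-shell and for any parameter along the generators. The second, and main, result is that on the solutions of the constraints the Einstein-Cartan symplectic potential equals, up to an exact form,
\be\label{main}
\Theta_0=\int_\Sigma \partial_v\psi\cdot\delta\psi+\oint_S\big(b_0\,\delta\rho_0+b_1\,\delta\rho_1+\pi_A\,\delta\varphi^A\big).
\ee
Here $\rho_0$ and $\rho_1$ are the area densities of the two corners, $\varphi$ is the diffeomorphism between them defined by the generators, and $\psi$ is a two-component field ranging over an entire vector space. These variables are global coordinates on the reduced phase space, and the Dirac brackets can be read off from them. Third, when the expansion does not vanish, the Raychaudhuri constraint itself can be given its free-field form, exactly and off-shell.

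Compared with \cite{HMRS}, the bulk sector is linearised and the solvability condition disappears. Compared with \cite{Ageev}, one hypersurface is enough, and the same chart covers expanding, contracting and non-expanding hypersurfaces, as well as those on which the expansion changes sign.

Sections~\ref{SecMetric} and \ref{SecConn} contain the background, in metric and connection variables respectively. The decoupling transformation is constructed in Section~\ref{SecDec}. Section~\ref{SecFree} introduces the free fields, proves \eqref{main} and derives its consequences. Two appendices contain the integration of the remaining constraints and a global existence proof.

Throughout, $\Sigma=[0,1]\times S$ with $S$ a closed oriented surface, and $S_0,S_1$ are its two boundaries. We consider vacuum gravity with arbitrary cosmological constant, in units $16\pi G=1$. Indices $I,J,\ldots=+,-,2,3$ refer to an internal null basis, $M,N=2,3$ to its space-like part, and $A,B=2,3$ to coordinates $z^A$ on $S$. All fields are smooth up to the boundary. A map between spaces of fields is called smooth if it sends smooth finite-dimensional families to smooth families, and $\delta$ is the differential along such families. The symbol $\simeq$ means equality up to $\delta$ of a function.

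\section{Free data and metric symplectic potential}\label{SecMetric}

Let us first recall the metric description. We call coordinates $(v,z^A)$ adapted if the $z^A$ are constant along the null generators, and write a prime for $\partial_v$. The induced metric is
\be
\gamma_{AB}=\rho\,x_{AB},\qquad \det x=1,\qquad \rho>0,
\ee
and $\rho_0,\rho_1$ denote the values of $\rho$ at $v=0,1$. Positive unimodular matrices, with the metric
\be
\la X,Y\ra=\tfrac12\tr(x^{-1}X\,x^{-1}Y),
\ee
form the hyperbolic plane $H$, whose Levi-Civita derivative we denote by $D$. Sachs' datum on a generator is thus a path $x(v)$ in $H$, and the shear is half its velocity. A change of the coordinates $z^A$ acts on $H$ by an isometry and multiplies $\rho$ by a $v$-independent factor. All our constructions are covariant under these two operations, so we can work on one generator at a time, with $z^A$ as smooth parameters.

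The bulk symplectic potential on one generator and the Raychaudhuri constraint are \cite{Torre,HF,CFL23}
\be\label{vartheta}
\vartheta=\int_0^1\!dv\,\big[\rho\,\la x',\delta x\ra-2\mu\,\delta\rho\big],\qquad
\cR=\rho''-\mu\rho'+\tfrac12\rho\,|x'|^2 ,
\ee
where $\mu=\kappa+\rho'/2\rho$ and $\kappa$ is the non-affinity of $\partial_v$. Under an increasing diffeomorphism $f$ of $[0,1]$, the fields $x$ and $\rho$ are scalars, and
\be\label{mutransf}
\mu\mapsto f'\,\mu\circ f+f''/f'.
\ee

There are two standard ways of fixing this freedom so as to remove the term $\mu\,\delta\rho$ from the bulk. The areal gauge leaves $x$ arbitrary, but requires $\rho'\neq0$. The dressing time $\mu=0$ of \cite{CFL23} always exists, but then $\rho$ must be a positive solution of $\rho''=-\frac12|x'|^2\rho$. This restricts the path: for constant speed, for instance, one needs $|x'|^2<2\pi^2$. It also turns the weight $\rho$ in $\vartheta$ into a non-local functional of $x$. In Section~\ref{SecDec} we find a third parameter, which has none of these drawbacks.

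\section{Symplectic potential in real connection variables}\label{SecConn}

\subsection{Tetrad and constraints}

We use the Einstein-Cartan action as in \cite{DS}, and write the metric as $-2e^+e^-+e^Me^M$. Fixing the internal null direction soldered to $\Sigma$ amounts to requiring that the pull-back of $e^-$ vanishes. From now on all forms are pulled back to $\Sigma$. The constraints are the pulled-back field equations,
\be\label{constraints}
T^I:=de^I+\omega^I{}_J\wedge e^J=0,\qquad
\mathcal E_I:=\epsilon_{IJKL}\,e^J\wedge\Big(F^{KL}-\frac\Lambda3\,e^K\wedge e^L\Big)=0 .
\ee
We assume that $(e^+,e^2,e^3)$ is a positively oriented coframe, which excludes caustics. We also assume that the null vector $l$ dual to $e^+$ is transverse to the boundary, and that each of its integral curves runs from $S_0$ to $S_1$. We call $\cC$ the space of all such solutions of \eqref{constraints}. No condition is imposed on the coordinates, or on the internal transformations that preserve the null direction.

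Let us name the boost and null-rotation components of the connection
\be
k:=\omega^+{}_+,\qquad \eta^M:=\omega^M{}_+,\qquad \zeta_M:=\omega^+{}_M .
\ee
With $\epsilon_{+-23}=-1$ and $B_{KL}:=\frac12\epsilon_{IJKL}e^I\wedge e^J$, the symplectic potential is
\be\label{Theta}
\Theta=\int_\Sigma B_{IJ}\wedge\delta\omega^{IJ}
=2\int_\Sigma\big(e^2\wedge e^3\wedge\delta k+\epsilon_{MN}\,e^+\wedge e^M\wedge\delta\eta^N\big).
\ee

In adapted coordinates we have $e^M=E^M_Adz^A$ with $\det E=\rho$, and we set
\be
e^+(\partial_v)=:e^{\beta},\qquad \kappa=k_v+\beta' .
\ee
The equation $T^-=\eta_M\wedge e^M=0$ gives $e^\beta\eta^M=K^M{}_Ne^N$ with $K$ symmetric. The $vA$ components of $T^M=0$ then read
\be\label{dyad}
\partial_vE^M_A=(K^M{}_N-\omega_v{}^M{}_N)E^N_A,\qquad\text{so that}\qquad K_{AB}=\tfrac12\gamma_{AB}' .
\ee
The trace-less part of $K$ is the connection shear of \cite{DS}, and \eqref{dyad} identifies it with the dyad components of $x'/2$.\footnote{The helicity connection also has a meaning in $H$. One has $D_vX=X'-\frac12(x'x^{-1}X+Xx^{-1}x')$, which by \eqref{dyad} is $\partial_v+[\omega_v,\,\cdot\,]$ in the components of the unimodular dyad. Parallel transport along $x(v)$ is thus the spin-2 holonomy of $\omega^{23}$.}

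\subsection{Corner terms and removal of the Bondi gauge}

Following the generators from $S_0$ to $S_1$ defines a diffeomorphism $\varphi$ of $S$. It is homotopic, hence isotopic, to the identity. Choose a parameter $v\in[0,1]$ on the generators, depending smoothly on the fields in any way. This gives a diffeomorphism $\Phi$ of $\Sigma$ such that $v\mapsto\Phi(v,z)$ is the generator from $(0,z)$ to $(1,\varphi(z))$. The pulled-back fields $(\hat e,\hat\omega)=\Phi^*(e,\omega)$ are in adapted form, and $x,\rho,\mu,\beta$ will always refer to them. We claim that on $\cC$
\be\label{ThetaFull}
\Theta\simeq\oint_S\big(\vartheta+2\beta_1\,\delta\rho_1-2\beta_0\,\delta\rho_0+\pi_A\,\delta\varphi^A\big),
\qquad
\pi_A\,d^2z:=-\big(\omega^{IJ}_A\circ\varphi\big)\,\varphi^*B_{IJ}\big|_{S_1},
\ee
where $\beta_0,\beta_1$ are the boundary values of $\beta$. The metric version of this formula is known \cite{HF,Rei18,HMRS}. We derive it from \eqref{Theta} to keep the paper self-contained.

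Let $\xi=\Phi_*^{-1}\delta\Phi$. Then $\Phi^*\delta\omega=\delta\hat\omega-\mathcal L_\xi\hat\omega$, with $\mathcal L_\xi\hat\omega=i_\xi\hat F+d_{\hat\omega}(i_\xi\hat\omega)$. In three dimensions
\be
\hat B_{IJ}\wedge i_\xi\hat F^{IJ}=-i_\xi\hat B_{IJ}\wedge\hat F^{IJ}=-(i_\xi\hat e^I)\,\hat{\mathcal E}_I=0 .
\ee
The cosmological term does not contribute, because it appears only in $\mathcal E_-$ and $i_\xi\hat e^-=0$. Since $d_{\hat\omega}\hat B=0$, the other term of $\mathcal L_\xi\hat\omega$ integrates to the boundary. Using $\delta\Phi=0$ on $S_0$ and $\delta\Phi=\delta\varphi$ on $S_1$, we obtain $\Theta=\hat\Theta+\oint\pi_A\delta\varphi^A$, where $\hat\Theta$ is \eqref{Theta} evaluated on the hatted fields.

To compute $\hat\Theta$, write $K^N_A=e^\beta\hat\eta^N_A$ and use $\rho E^A_NK^N_A=\rho'$:
\begin{align}
\hat\Theta&=2\int_\Sigma\big[\rho\,\delta\kappa-(\rho\,\delta\beta)'+\rho E^A_N\,\delta K^N_A\big],\\
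2\rho E^A_N\,\delta K^N_A&=2\delta\rho'-2\frac{\rho'}{\rho}\delta\rho+\rho K^{AB}\delta\gamma_{AB}
=2\delta\rho'-\frac{\rho'}{\rho}\delta\rho+\rho\,\la x',\delta x\ra .
\end{align}
Subtracting the variation of $2\int_\Sigma[\rho\kappa+\rho'-(\rho\beta)']$ gives \eqref{ThetaFull}. Notice that the computation of $\hat\Theta$ uses only the torsion constraints.

Among the variables in \eqref{ThetaFull}, the only relation imposed by \eqref{constraints} is $\cR=0$. This is Sachs' hierarchy, which we verify in Appendix~\ref{AppC}.

\section{Decoupling the shear from the area}\label{SecDec}

\subsection{A flow along the zero modes}

At fixed $\rho$, and for variations $Y$ supported away from the endpoints, the symplectic form is $\delta\vartheta(X,Y)=2\int\la D_v(\sqrt\rho X),\sqrt\rho\,Y\ra$. The solutions of $D_v(\sqrt\rho X)=0$ are the zero modes of the light-cone conditions, and are usually regarded as a nuisance. We will use them to deform the path.

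Introduce an auxiliary variable $u$, which is not a spacetime coordinate, and consider maps $Z(u,v)$ from the square $[0,1]^2$ to $H$ such that
\begin{subequations}\label{flow}
\begin{align}
&D_v\big(\sqrt{\rho(v)}\,Z_u\big)=0,\label{flowa}\\
&Z_u=Z_v\quad\text{on the diagonal } u=v .\label{flowb}
\end{align}
\end{subequations}
Subscripts denote partial derivatives. The first equation says that the path $Z(u,\cdot)$ moves along a zero mode. The second selects the zero mode that equals the velocity of the path at the point $v=u$. Since $D$ has no torsion, \eqref{flowa} can also be written as
\be\label{flowc}
D_uZ_v=D_vZ_u=-\frac{\rho'}{2\rho}\,Z_u .
\ee

In Appendix~\ref{AppE} we prove the following statement.

\medskip
\noindent\emph{Let $\rho>0$ be smooth. For every smooth path $x$ in $H$, the system \eqref{flow} has exactly one smooth solution on the square with $Z(0,v)=x(v)$. For every smooth path $y$, it has exactly one with $Z(u,1)=y(u)$. Both depend smoothly on the path and on $\rho$.}
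\medskip

\noindent Each solution is thus labelled equally well by $x$ or by $y$. Consequently the formulas
\be\label{dec}
y(u):=Z(u,1),\qquad \tilde\mu:=\mu-\tfrac12\nu,\qquad \nu(v):=\int_0^v\!du\,\la Z_u,Z_v\ra(u,v),
\ee
define a smooth bijection $(x,\rho,\mu)\mapsto(y,\rho,\tilde\mu)$ of the off-shell data, with smooth inverse.

\subsection{The canonical transformation}

We now show that in the new variables
\be\label{decoupled}
\vartheta\simeq\int_0^1\!dv\,\big[\rho_1\la y',\delta y\ra-2\tilde\mu\,\delta\rho\big],\qquad
\cR=\rho''-\tilde\mu\rho'+\tfrac12\rho_1|y'|^2 .
\ee
The function $\rho(v)$ that multiplies the shear in \eqref{vartheta} has been replaced by its corner value.

For the potential, consider the functional
\be
I:=\iint_{0\le u\le v\le1}\!du\,dv\ \rho(v)\,\la Z_u,Z_v\ra .
\ee
The variation of its integrand is
\be\label{varI}
\partial_u\big(\rho\la Z_v,\delta Z\ra\big)+\partial_v\big(\rho\la Z_u,\delta Z\ra\big)
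-\la 2\rho D_vZ_u+\rho'Z_u,\delta Z\ra+\la Z_u,Z_v\ra\,\delta\rho ,
\ee
and the third term vanishes by \eqref{flowc}. Integrating over the triangle,
\be
\delta I=\rho_1\!\int_0^1\!\la y',\delta y\ra-\int_0^1\!\rho\,\la x',\delta x\ra
+\int_0^1\!\rho\,\la Z_v-Z_u,\delta Z\ra\big|_{u=v}+\int_0^1\!\nu\,\delta\rho .
\ee
The contribution of the diagonal vanishes by \eqref{flowb}, and what is left is the first equation in \eqref{decoupled}. No condition on the variations at the endpoints has been used.

For the constraint, \eqref{flowc} gives $\partial_u(\rho|Z_v|^2)=-\rho'\la Z_u,Z_v\ra$. Integrating from $u=0$ to the diagonal,
\be
\rho\,|Z_v|^2(v,v)=\rho\,|x'|^2-\rho'\nu .
\ee
On the diagonal $|Z_v|=|Z_u|$. By \eqref{flowa}, $\rho|Z_u|^2$ is independent of its second argument, so the left-hand side equals $\rho_1|y'(v)|^2$. Therefore
\be\label{energy}
\rho\,|x'|^2=\rho_1|y'|^2+\rho'\nu ,
\ee
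and substituting in \eqref{vartheta} gives the second equation in \eqref{decoupled}.

Finally, the transformation is covariant. If $Z$ solves \eqref{flow} for the data $(x,\rho)$, then $Z(f(u),f(v))$ solves it for $(x\circ f,\rho\circ f)$. Hence $y$ is a scalar, $\nu\mapsto f'\,\nu\circ f$, and $\tilde\mu$ transforms as in \eqref{mutransf}.

\subsection{Solving the Raychaudhuri constraint}\label{SecClock}

By covariance, on each generator there is exactly one parameter with range $[0,1]$ in which $\tilde\mu=0$. In terms of an arbitrary parameter it is the solution of
\be\label{clock}
V''=\tilde\mu\,V',\qquad V(0)=0,\qquad V(1)=1,
\ee
which has $V'\propto\exp\int\tilde\mu>0$. It is the dressing time of \cite{CFL23} applied to the new variables, and we call it the decoupled time. Using it as parameter, the constraint becomes $\rho''=-\frac12\rho_1|y'|^2$, with unique solution
\be\label{area}
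\rho(v)=(1-v)\rho_0+v\rho_1+\frac{\rho_1}2\int_0^1\!dw\,\min(v,w)\big(1-\max(v,w)\big)\,|y'(w)|^2 .
\ee
This is positive for every path $y$ and all $\rho_0,\rho_1>0$. We can therefore always invert \eqref{dec} with this $\rho$, and recover $x$ and $\mu=\nu/2$.

We conclude that the caustic-free solutions of $\cR=0$, modulo reparametrisations, are in smooth bijection with the triples $(y,\rho_0,\rho_1)$, with no condition on $y$. In decoupled time
\be\label{thetay}
\vartheta\simeq\rho_1\int_0^1\!dv\,\la y',\delta y\ra .
\ee
The three choices of parameter compare as follows.
\begin{center}
\begin{tabular}{|l||l|l|l|}
\hline
parameter & {\bf areal} & {\bf dressing}, $\mu=0$ & {\bf decoupled}, $\tilde\mu=0$\\ \hline
exists & if $\rho'\neq0$ & always & always\\
path in $H$ & arbitrary & restricted & arbitrary\\
weight of the kinetic term & depends on $v$ & non-local in the path & $\rho_1$\\ \hline
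\end{tabular}
\end{center}

\section{Free fields}\label{SecFree}

\subsection{Flattening the space of conformal metrics}\label{SecFlat}

The only non-linearity left in \eqref{thetay} is the curvature of $H$. A chart on $H$ does not remove it, because $y$ is conjugate to itself. The way around is to trade the path for a position and a momentum, on which any chart acts canonically. For this we use the auxiliary continuation of \cite[App.~B.3]{Ageev}, which we can now take with constant weight and with the same path on both null sides.

We need one classical result. \emph{For the wave map equation $D_vW_u=0$ from 2d Minkowski space to a complete Riemannian manifold, the Cauchy problem has a unique global solution} \cite{Gu}. As for any semilinear wave equation, the solution in a domain of dependence depends only on the data on its base, is smooth for smooth data, and depends smoothly on parameters. The equation is invariant under $u\mapsto1-u$, so Cauchy data on either diagonal of the square determine a unique solution on the square.

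Given $y$, let $W$ be the solution of \eqref{flow} with $\rho\equiv1$ and $W(0,v)=y(v)$. By \eqref{flowb}, $W(u,v)$ and $W(v,u)$ have the same Cauchy data on $u=v$, so $W$ is symmetric. Its data on the other diagonal,
\be
q(s):=W(s,1-s),\qquad p(s):=(W_u+W_v)(s,1-s),
\ee
are then even under $s\mapsto1-s$. Conversely, any smooth even pair $(q,p)$ evolves into a symmetric solution, which satisfies \eqref{flowb} and is determined by its restriction to $u=0$. Thus $y\leftrightarrow(q,p)$ is a bijection, smooth in both directions. Integrating \eqref{varI} with $\rho\equiv1$ over the triangle $u+v\le1$, we find
\be\label{fold}
\int_0^1\la p,\delta q\ra=2\int_0^1\la y',\delta y\ra+\delta J,\qquad
J:=\iint_{u+v\le1}\la W_u,W_v\ra .
\ee

Now fix once and for all a reference conformal metric $x_*$ on $S$. The exponential map at $x_*$ is a diffeomorphism from the Euclidean plane $T_{x_*}H$ onto $H$. Its cotangent lift,
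\be
q=\exp_{x_*}Q,\qquad P:=(d_Q\exp_{x_*})^{T}p,\qquad \la p,\delta q\ra=P\cdot\delta Q,
\ee
is a bijection between even pairs. We then reassemble $(Q,P)$ into a single path in the plane,
\be
\phi':=\tfrac12(P+Q'),\qquad \phi(1):=Q(0).
\ee
Since $P$ is even and $Q'$ is odd, this is a bijection onto all smooth paths, with inverse
\be
Q(s)=\phi(s)+\phi(1-s)-\phi(0),\qquad P(s)=\phi'(s)+\phi'(1-s).
\ee
Substituting these expressions gives the flat counterpart of \eqref{fold},
\be\label{unfold}
\int_0^1P\cdot\delta Q=2\int_0^1\phi'\cdot\delta\phi+\delta J_0,\qquad
J_0:=\iint_{u+v\le1}\phi'(u)\cdot\phi'(v).
\ee
Comparing \eqref{fold} with \eqref{unfold}, we have $\int\la y',\delta y\ra=\int\phi'\cdot\delta\phi+\frac12\delta(J_0-J)$. It remains to absorb the corner area. With $\psi:=\sqrt{\rho_1}\,\phi$,
\be\label{flat}
\rho_1\int_0^1\la y',\delta y\ra\simeq\int_0^1\psi'\cdot\delta\psi-\Delta\,\delta\rho_1,\qquad
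\Delta:=\tfrac12(J_0-J)+\tfrac14\big(|\phi(1)|^2-|\phi(0)|^2\big).
\ee

\subsection{Equivalence with the linear phase space}\label{SecMain}

We can now state the main result precisely. Let $\cP$ be the space of the following data:
\begin{itemize}
\item an arbitrary smooth field $\psi$ on $\Sigma$, with values in $T_{x_*}H$ and density weight $1/2$ on $S$;
\item two positive densities $\rho_0,\rho_1$ and two functions $b_0,b_1$ on $S$;
\item a diffeomorphism $\varphi$ of $S$ isotopic to the identity, and a covector density $\pi$ along it.
\end{itemize}
Define $\Xi:\cC\to\cP$ by taking the decoupled time \eqref{clock} as the parameter in $\Phi$, constructing $\psi$ from $y$ as above, and setting
\be\label{b}
b_0:=-2\beta_0,\qquad b_1:=2\beta_1-\Delta .
\ee

\medskip
\noindent\emph{The map $\Xi$ is smooth and surjective, with surjective differential, and $\Theta\simeq\Xi^*\Theta_0$ with $\Theta_0$ given by \eqref{main}. The degenerate directions of $\delta\Theta$ on $\cC$ are exactly those annihilated by $\Xi_*$. Hence $(\cP,\delta\Theta_0)$ is the reduced phase space.}
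\medskip

Smoothness follows from that of each step. For the potential, recall that \eqref{ThetaFull} holds for any field-dependent choice of parameter, and so in particular for the decoupled time. Inserting \eqref{thetay}, \eqref{flat} and \eqref{b} in it gives \eqref{main}.

To prove surjectivity we reverse the steps. Given a point of $\cP$, Section~\ref{SecFlat} produces $y$ and $\Delta$ from $\psi/\sqrt{\rho_1}$, and \eqref{b} gives $\beta_0$ and $\beta_1$. Section~\ref{SecClock} produces a solution $(x,\rho,\mu)$ of $\cR=0$ with $\rho>0$ and $\tilde\mu=0$. Appendix~\ref{AppC} completes these data, together with $(\varphi,\pi)$, to a point of $\cC$. Every point of the fibre arises for some value of the free choices made there, and these choices can be continued smoothly as the point of $\cP$ moves. Curves in $\cP$ therefore lift locally through any point of $\cC$, and $\Xi_*$ is onto.

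The last claim now follows if $\delta\Theta_0$ is weakly non-degenerate. Its corner part is the canonical form of a cotangent bundle. Its bulk part is
\be\label{Omega0}
\Omega_0(f,g)=\int_\Sigma(f'\cdot g-g'\cdot f)=2\int_\Sigma f'\cdot g-\oint_S\big[f\cdot g\big]_0^1 .
\ee
Suppose this vanishes for all $g$. Taking $g$ supported in the interior gives $f'=0$, and the boundary term then gives $f=0$. This completes the proof.

\subsection{Dirac brackets}\label{SecDirac}

Functions on $\cP$ pull back to gauge-invariant observables on $\cC$, and their Dirac brackets are those defined by $\delta\Theta_0$. For any smooth $f$, with no condition at the corners, the observable $\psi[f]:=\Omega_0(\psi,f)$ generates the translation $\psi\mapsto\psi+tf$. With the convention $\{q,p\}=1$ for a potential $p\,\delta q$, we get
\be\label{brackets}
\big\{\psi[f],\psi[g]\big\}=\int_\Sigma(f\cdot g'-g\cdot f'),\qquad
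\{\rho_i(z),b_j(\tilde z)\}=\delta_{ij}\,\delta^{(2)}(z,\tilde z).
\ee
The pair $(\varphi,\pi)$ is canonical as well, and the three sectors commute with each other. These brackets are real and field-independent, so the Jacobi identity is automatic. The flows of the $\psi[f]$ are complete: by \eqref{area}, no amount of radiation added in this way produces a caustic.

In an orthonormal basis of $T_{x_*}H$, labelled by $a,b=1,2$, one can introduce oscillators for odd integers $n$,
\be
\alpha^a_n(z):=\int_0^1\!dv\,(\partial_v\psi^a-i\pi n\,\psi^a)\,e^{i\pi nv},\qquad
\{\alpha^a_n(z),\alpha^b_m(\tilde z)\}=-2\pi i\,n\,\delta_{n+m,0}\,\delta^{ab}\,\delta^{(2)}(z,\tilde z),
\ee
with $\bar\alpha_n=\alpha_{-n}$. They are a complete set of radiative observables. Indeed, an integration by parts gives $\alpha_n=\psi(0)+\psi(1)+2\int\psi'e^{i\pi nv}$. The limit $n\to\infty$ determines $\psi(0)+\psi(1)$, and the remainder gives all the Fourier coefficients of $\psi'$.

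There is no conflict with the complex brackets of \cite{Rei08,Rei18}. Those are defined on smearings of the conformal metric itself, whereas the $\psi[f]$ are non-linear functionals of it that have smooth real Hamiltonian vector fields.\footnote{For a discussion of which functionals are proper observables in the linear phase space at null infinity, see \cite{AeSS}.}

\subsection{The off-shell constraint for non-vanishing expansion}

The flattening map is not covariant under reparametrisations, which is why we applied it in decoupled time. If $\rho'\neq0$ everywhere, the area provides a clock that makes it covariant. We can then give free-field form to the potential and to the constraint simultaneously, with $v$ arbitrary and without imposing $\cR=0$.

Let $s:=(\rho-\rho_0)/(\rho_1-\rho_0)$. Apply the map of Section~\ref{SecFlat} to $y\circ s^{-1}$, call the result $\bar\psi$, and define
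\be
\Psi:=\bar\psi\circ s,\qquad \mu_*:=\tilde\mu+\frac{|\Psi'|^2-\rho_1|y'|^2}{2\rho'} .
\ee
The map $(y,\rho,\tilde\mu)\mapsto(\Psi,\rho,\mu_*)$ is a bijection. For any path $c=\bar c\circ s$ one has
\be
\int\la c',\delta c\ra=\int\la\bar c',\delta\bar c\ra+\int|c'|^2\,\frac{\delta s}{s'},\qquad
\frac{\delta s}{s'}=\frac{\delta\rho-(1-s)\,\delta\rho_0-s\,\delta\rho_1}{\rho'} .
\ee
Using this for $y$ and for $\Psi$, together with \eqref{decoupled} and \eqref{flat}, we obtain
\be\label{offshell}
\vartheta\simeq\int_0^1\!dv\,\big[\Psi'\cdot\delta\Psi-2\mu_*\,\delta\rho\big]+c_0\,\delta\rho_0+c_1\,\delta\rho_1,\qquad
\cR=\rho''-\mu_*\rho'+\tfrac12|\Psi'|^2 .
\ee
The coefficients $c_0,c_1$ depend only on $(y,\rho)$, so they can be absorbed in $\beta_0,\beta_1$. The constraint is now a quadratic polynomial in free fields, and $\rho$ is still the physical area. A system of this form is used for quantisation in \cite{CFL24}, where the spin-2 sector is treated perturbatively. Equation \eqref{offshell} shows that classically it is exact on hypersurfaces with non-vanishing expansion.

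\subsection{Linearly polarised data}

For one polarisation everything can be written in closed form, which provides a check. Let $x(v)$ lie on a geodesic through $x_*$, at signed distance $h(v)$. The solution of \eqref{flow} stays on that geodesic, and is given by
\be
Z(u,v)=h(v)+\frac{N(u)}{\sqrt{\rho(v)}},\qquad N(u):=\frac1{\sqrt{\rho(u)}}\int_0^u\rho\,h' .
\ee
From \eqref{dec} we find $\nu=h'N/\sqrt\rho-\rho'N^2/4\rho^2$. Since $\sqrt\rho\,h'=N'+\rho'N/2\rho$, we have $\rho h'^2=N'^2+\rho'\nu$, in agreement with \eqref{energy}. The flattening map acts trivially, so $\psi=\sqrt{\rho_1}\,h(1)+N$. In decoupled time the geometry is therefore reconstructed from the free field by
\be
\rho''=-\tfrac12\psi'^2,\qquad h'=\frac1\rho\Big[\sqrt\rho\,\big(\psi-\psi(0)\big)\Big]',\qquad h(1)=\frac{\psi(0)}{\sqrt{\rho_1}} .
\ee
For example, $\psi=av$ and $\rho_0=\rho_1=1$ give $\rho=1+a^2v(1-v)/4$. The hypersurface is regular for every amplitude $a$. For $a\neq0$ its expansion changes sign at $v=1/2$, so it admits no areal parameter.

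\section{Conclusions}

We have shown that the reduced phase space of first-order gravity on a caustic-free null hypersurface has a global Darboux chart, whose radiative part is a vector space with the Ashtekar-Streubel form. This gives explicit Dirac brackets for the connection free data of \cite{DS}, with the corner terms included and without the Bondi gauge. The step that makes it possible is the flow \eqref{flow}, which uses the zero modes of the light-cone conditions to move the coupling between shear and area into the variable conjugate to the area.

Sections~\ref{SecDec} and \ref{SecFlat} use only two properties of $H$: it is complete, and it is diffeomorphic to a vector space. They apply unchanged to any system of the form \eqref{vartheta} whose target has these properties, for instance $H\times\mathbb R^n$, which describes minimally coupled scalars, or $SL(n,\mathbb R)/SO(n)$.

The result has limits. We have not treated the vertex of a light cone, where $\rho_0=0$, nor fermions, nor the evolution away from $\Sigma$. The field $\psi$ is non-local along the generators and depends on the reference metric $x_*$, so the corner diffeomorphisms need not act linearly on it. Finally, our analysis is classical. The brackets \eqref{brackets} have an immediate quantisation, but the shear and the area are non-linear functionals of $\psi$, and defining them as operators remains to be done.

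\appendix
\numberwithin{equation}{section}

\section{Integration of the constraints}\label{AppC}

We show that any data $(x,\rho,\mu,\beta_0,\beta_1,\varphi,\pi)$ with $\cR=0$ come from a point of $\cC$, and identify the freedom involved. The torsion and curvature components are
\begin{align}
&T^M=de^M+\omega^M{}_N\wedge e^N+\eta^M\wedge e^+, && T^+=de^++k\wedge e^++\zeta_M\wedge e^M,\nonumber\\
&F^+{}_+=dk+\zeta_M\wedge\eta^M, && F^M{}_+=d\eta^M+\omega^M{}_N\wedge\eta^N+\eta^M\wedge k,\\
&F^{23}=d\omega^{23}+\eta^2\wedge\zeta^3+\zeta^2\wedge\eta^3, && F^+{}_M=d\zeta_M+k\wedge\zeta_M+\zeta_N\wedge\omega^N{}_M .\nonumber
\end{align}
Choose a diffeomorphism $\Phi$ equal to the identity on $S_0$ and to $\varphi$ on $S_1$, which exists because $\varphi$ is isotopic to the identity, and work with the hatted fields. Choose a dyad for $\rho x$,\footnote{The indices $M,N$ refer to local frames of an oriented plane bundle isomorphic to $TS$. All formulas are SO(2) covariant, so no global frame is needed.} a function $\beta$ with the given boundary values, and arbitrary components $e^+_A$. Set $k_v=\kappa-\beta'$. The constraints are then solved in the following order.

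\begin{enumerate}
\item The equations $T^-=T^M=0$ determine $\eta^M$ and $\omega^{23}$ algebraically.

\item The equation $\mathcal E_+=0$ is $\epsilon_{MN}e^M\wedge F^N{}_+=0$. By \eqref{dyad} it reads $\tr(K'+K^2-\kappa K)=0$. Since $\tr K=\rho'/\rho$ and $2\,\tr K^2=(\rho'/\rho)^2+|x'|^2$, this is $\cR=0$.

\item The equation $T^+=0$ determines $\zeta_{Mv}$ and the antisymmetric part of $\zeta_{MN}:=\zeta_{MA}E^A_N$, as affine functions of $k_A$.

\item The equations $\mathcal E_M=0$ are $e^N\wedge F^+{}_+=e^+\wedge F^N{}_+$. They express $\partial_vk_A$ as an affine function of $k_A$, with known coefficients. On $S_1$ we have
\be
B_{IJ}\,\omega^{IJ}_A=2\big(k_A\,e^2\wedge e^3+\epsilon_{MN}\,\eta^N_A\,e^+\wedge e^M\big),
\ee
so $\pi$ fixes $k_A$ there. The linear transport equation then fixes it everywhere.

\item The equation $\mathcal E_-=0$ is $\epsilon_{MN}e^M\wedge F^{+N}-e^+\wedge F^{23}+\Lambda\,e^+\wedge e^2\wedge e^3=0$. It is a linear transport equation for the trace of $\zeta_{MN}$, which can be solved for any trace-less part and any initial value.
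\end{enumerate}
The coefficients of the transport equations are smooth because $\rho>0$, so their solutions exist on all of $\Sigma$.

The free choices are thus a diffeomorphism trivial on the boundary, an internal ISO(2) transformation, a boost trivial on the boundary, and the undetermined part of $\zeta_{(MN)}$. These parametrise the fibres of $\Xi$. The components $\zeta_{(MN)}$ are the transverse shear and expansion, and do not appear in \eqref{Theta}. The tertiary constraints of \cite{AlexS,DS} add a linear transport equation for their trace-less part, so imposing them does not change $\cP$.

\section{Global existence of the flow}\label{AppE}

We prove the statement of Section~\ref{SecDec} by writing each of the two problems as an ordinary differential equation on a space of paths. Identify $H$ with $\mathbb R^2$ through a global chart, and let $\|\cdot\|_n$ be the norm of $C^n([0,1],\mathbb R^2)$, $n\ge1$. Parallel transport from $w$ to $v$ along a path $c$ is
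\be
\mathcal T_c(v,w)=U(v)U(w)^{-1},\qquad U'=-\Gamma(c)(c',U),\qquad U(0)=1,
\ee
with $\Gamma$ the Christoffel symbols of $H$. If $c$ is of class $C^n$, so is $U$. The map $c\mapsto U$ is smooth in the $C^n$ norms, and it is bounded on bounded sets together with its derivatives.

Integrating \eqref{flowa} in $v$, or \eqref{flowc} in $u$, starting from the diagonal, shows that the system \eqref{flow} is equivalent to either of the equations
\begin{align}
\partial_uZ(u,\cdot)&=\mathcal F_u\big(Z(u,\cdot)\big), &
\mathcal F_u(c)(v)&:=\sqrt{\frac{\rho(u)}{\rho(v)}}\;\mathcal T_c(v,u)\,c'(u),\label{odeu}\\
\partial_vZ(\cdot,v)&=\mathcal G_v\big(Z(\cdot,v)\big), &
\mathcal G_v(c)(u)&:=\mathcal T_c(u,v)\,c'(v)-\frac{\rho'(v)}{2\rho(v)}\int_v^u\!dw\,\mathcal T_c(u,w)\,c'(w).\label{odev}
\end{align}
The velocity $c'$ is only evaluated at one point or integrated, so no derivative is lost: both vector fields map $C^n$ to $C^n$. They are continuous in the evolution variable and smooth in $c$, and they are bounded and Lipschitz on bounded sets. By Picard's theorem, \eqref{odeu} has a unique local solution starting from $x$ at $u=0$, and \eqref{odev} has one starting from $y$ at $v=1$. Each continues as long as its $C^n$ norm stays bounded.

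\paragraph{Bound in $C^1$.} Let $r:=(\max\rho/\min\rho)^{1/2}$ and $\lambda:=\max|\rho'/2\rho|$, and measure vectors with the metric of $H$, for which $\mathcal T$ is an isometry. For \eqref{odeu}, set $m(u):=\sup_v|Z_v(u,v)|$. The equation gives $|Z_u|\le r\,m(u)$, and then \eqref{flowc} gives
\be
m(u)\le m(0)+r\lambda\int_0^um,\qquad\text{hence}\qquad m(u)\le m(0)\,e^{r\lambda}.
\ee
For \eqref{odev}, equation \eqref{flowa} gives $|Z_u|\le r\sup|y'|$, and then $|Z_v|\le(1+\lambda)\,r\sup|y'|$. In both cases $Z$ stays within a bounded distance of the initial path. Since $H$ is complete, it stays in a compact set, where the metric and coordinate norms are equivalent. The $C^1$ norm is therefore bounded, and the solution covers the square.

\paragraph{Higher derivatives.} For $n\ge2$, differentiating the equation for $U$ shows that $\partial^nU$ is affine in $\partial^nc$, with coefficients controlled by $\|c\|_{n-1}$. Hence
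\be
\|\mathcal F_u(c)\|_n+\|\mathcal G_v(c)\|_n\le C\,(1+\|c\|_n),
\ee
where $C$ depends only on $n$, $\rho$ and a bound for $\|c\|_{n-1}$. Gronwall's inequality and induction on $n$ give global solutions in every $C^n$. The vector fields are of class $C^j$ as maps $[0,1]\times C^{n+j}\to C^n$, so differentiating the equations gives smoothness in the evolution variable too. Smooth dependence on the path, on $\rho$ and on the generator follows from the smooth dependence of ordinary differential equations on initial data and parameters, applied in each $C^n$.

\begin{thebibliography}{99}

\bibitem{Sachs} R.~K.~Sachs, \emph{On the characteristic initial value problem in gravitational theory}, J. Math. Phys. {\bf 3} (1962) 908.

\bibitem{AS} A.~Ashtekar and M.~Streubel, \emph{Symplectic geometry of radiative modes and conserved quantities at null infinity}, Proc. Roy. Soc. Lond. A {\bf 376} (1981) 585.

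\bibitem{DS} E.~De Paoli and S.~Speziale, \emph{Sachs' free data in real connection variables}, arXiv:1707.00667.

\bibitem{AlexS} S.~Alexandrov and S.~Speziale, \emph{First order gravity on the light front}, Phys. Rev. D {\bf 91} (2015) 064043, arXiv:1412.6057.

\bibitem{Torre} C.~G.~Torre, \emph{Null surface geometrodynamics}, Class. Quant. Grav. {\bf 3} (1986) 773.

\bibitem{HF} F.~Hopfm\"uller and L.~Freidel, \emph{Gravity degrees of freedom on a null surface}, Phys. Rev. D {\bf 95} (2017) 104006, arXiv:1611.03096.

\bibitem{Wieland} W.~Wieland, \emph{Quantum geometry of the null cone}, arXiv:2401.17491.

\bibitem{CFL23} L.~Ciambelli, L.~Freidel and R.~G.~Leigh, \emph{Null Raychaudhuri: canonical structure and the dressing time}, arXiv:2309.03932.

\bibitem{CFL26} L.~Ciambelli, L.~Freidel and R.~G.~Leigh, \emph{The phase space of gravity on null hypersurfaces}, arXiv:2608.14449.

\bibitem{Rei08} M.~P.~Reisenberger, \emph{The Poisson bracket on free null initial data for gravity}, Phys. Rev. Lett. {\bf 101} (2008) 211101, arXiv:0712.2541.

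\bibitem{Rei18} M.~P.~Reisenberger, \emph{The Poisson brackets of free null initial data for vacuum general relativity}, arXiv:1804.10284.

\bibitem{FR} A.~Fuchs and M.~P.~Reisenberger, \emph{Integrable structures and the quantization of free null initial data for gravity}, arXiv:1704.06992.

\bibitem{HMRS} O.~Hrytseniak, L.~Mrini, A.~Riello and M.~Schiavina, \emph{Reduction and superselection of General Relativity on a null surface with boundary}, arXiv:2612.10036.

\bibitem{Chandra} V.~Chandrasekaran, \emph{An algebraic quantization of gravity from the null cone}, arXiv:2611.34924.

\bibitem{Ageev} D.~S.~Ageev, \emph{On the null-cone description of gravity with matter in higher dimensions}, arXiv:2612.15375.

\bibitem{Gu} C.-H.~Gu, \emph{On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space}, Comm. Pure Appl. Math. {\bf 33} (1980) 727.

\bibitem{AeSS} R.~Andrade e Silva and S.~Speziale, \emph{An algebra of proper observables at null infinity: Dirac brackets, memory and Goldstone probes}, arXiv:2605.13804.

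\bibitem{CFL24} L.~Ciambelli, L.~Freidel and R.~G.~Leigh, \emph{Quantum null geometry and gravity}, arXiv:2407.11132.

\end{thebibliography}

\end{document}
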